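# Optimal Error Bounds for the Deterministic Equivalent of MIMO Multiple Access Channels with Distributed Sets of Correlated Antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uplink from $K$ users to $L$ distributed antenna sets with $N$ receive antennas in total. Each link has two-sided correlation, a line-of-sight (LOS) component and non-Gaussian fading. Zhang, Wen, Jin, Gao and Wong found a deterministic equivalent of the Stieltjes transform at $-\omega$, with error $O(N^{-1/2})$ for fixed $\omega>0$, bounded matrices and six moments. We prove that the error is at most $C\kappa LK/(N\omega)$, where $\kappa$ bounds the fourth moments and $C$ is an absolute constant. The bound holds for all antenna numbers, all correlation and LOS matrices, and all $\omega>0$. It controls the whole mean resolvent in nuclear norm, and it is sharp up to the value of $C$. It yields error bounds for the ergodic sum rate and the ergodic capacity that do not grow with the number of antennas.

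**Index Terms:** Deterministic equivalent, large-scale MIMO, non-Gaussian fading, stable polynomials, Stieltjes transform.

## 1 Introduction

The ergodic rate of a large multiple-input multiple-output (MIMO) system is commonly computed from a deterministic equivalent, which replaces an expectation by a few fixed-point equations [2]–[4]. Input covariances and other design parameters are then optimized in these equations. To trust such a design, one needs an error bound that is uniform in the parameters being varied.

Zhang, Wen, Jin, Gao and Wong [1] obtained the deterministic equivalent for $K$ users and $L$ distributed antenna sets, with separate correlation and LOS matrices on every link. Their error for the Stieltjes transform is $O(N^{-2})$ for circular Gaussian fading. For fading with six moments and independent real and imaginary parts, it is $O(N^{-1/2})$. They assume bounded correlation and LOS matrices and proportional antenna numbers, and they keep $L$, $K$ and the signal-to-noise ratio (SNR) fixed. The norm assumption excludes, for example, a rank-one LOS component carrying a fixed share of the power.

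Sharper non-Gaussian results are known for a single link with bounded matrices at fixed SNR. Bias and fluctuations were determined in [5], [6] for diagonal correlation, and recently in [7] for real channels with general correlation and no LOS. These works exhibit corrections of order $1/N$ per antenna. For centered sums of Kronecker terms, Deitmar [8] obtains the error $N^{-1/2+\varepsilon}$ under six moments and bounded, nondegenerate coefficients. General covariance is treated in [9] for centered Gaussian channels. Local laws for related models [10], [11] reach small spectral parameters, but they need high moments and bounded coefficients, and they lose a factor $N^\varepsilon$.

In this paper we prove the optimal non-Gaussian bound for the model of [1], with no hypothesis on the deterministic matrices, the dimensions or the SNR. We first reduce the problem to one link by averaging the determinant over the other links. We then expose the columns of that link in random order, while moving two regularization parameters. Estimating each step separately would lose a logarithm. We avoid this loss by constructing a bounded function whose expected growth dominates the error of every step.

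Two ingredients come from earlier work. Averaged determinants are stable polynomials by the Lieb–Sokal argument [12], as used by Marcus, Spielman and Srivastava [13]. Comparisons between stable polynomials and saddle values appear in [14], and conditional means of determinants are used for a different model in [15]. The motion of the parameters is a discrete form of the method of random characteristics [16].

*Notations.* We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, $(\cdot)^H$ for the conjugate transpose, and $\mathsf E$ for expectation. Vectors are bold. For a square matrix, $\operatorname{Re}Y=(Y+Y^H)/2$ and $\operatorname{Im}Y=(Y-Y^H)/2i$. In our statements and proofs, $C$ and the constants in $O(\cdot)$ are absolute.

## 2 Channel Model and Problem Statement

### 2.1 Uplink Large MIMO

User $k$ has $n_k$ antennas and antenna set $l$ has $N_l$ antennas. Put $N=\sum_lN_l$ and $n=\sum_kn_k$. The channel $H\in\mathbb C^{N\times n}$ has blocks

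$$H_{l,k}=n_k^{-1/2}R_{l,k}^{1/2}X_{l,k}T_{l,k}^{1/2}+\bar H_{l,k}.\tag{1}$$

The matrices $R_{l,k},T_{l,k}\succeq0$ and $\bar H=[\bar H_{l,k}]$ are deterministic and arbitrary. The square roots need not be Hermitian: we only require $R^{1/2}(R^{1/2})^H=R$ and $(T^{1/2})^HT^{1/2}=T$. We measure the strength of the fading on a link by

$$\gamma_{l,k}=\|R_{l,k}\|\,\operatorname{tr}(T_{l,k})/n_k .$$

### 2.2 Problem Formulation

For $\omega>0$, let $S=(HH^H+\omega I)^{-1}$, so that the Stieltjes transform at $-\omega$ is $N^{-1}\operatorname{tr}S$. The ergodic sum rate per receive antenna is

$$\mathcal V(\sigma^2)=N^{-1}\mathsf E\log\det(I+\sigma^{-2}HH^H).\tag{2}$$

The equations of [1] are

$$e_{l,k}=\frac1{N_l}\operatorname{tr}(R_{l,k}\Psi_{[l]}),\qquad \tilde e_{l,k}=\frac1{n_k}\operatorname{tr}(T_{l,k}\tilde\Psi_{[k]}),\tag{3}$$

where the bracketed subscripts select diagonal blocks, and

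$$\Psi=(\Phi^{-1}+\omega\bar H\tilde\Phi\bar H^H)^{-1},\qquad \tilde\Psi=(\tilde\Phi^{-1}+\omega\bar H^H\Phi\bar H)^{-1},$$

$$\Phi^{-1}=\omega\operatorname{diag}_l\Big(I+\sum_k\tilde e_{l,k}R_{l,k}\Big),\qquad \tilde\Phi^{-1}=\omega\operatorname{diag}_k\Big(I+\sum_l\frac{N_l}{n_k}e_{l,k}T_{l,k}\Big).$$

The deterministic equivalent of (2) is $\mathcal V_N(\sigma^2)$, where

$$N\mathcal V_N(\omega)=-\log\det(\omega\Psi)-\log\det(\omega\tilde\Phi)-\omega\sum_{l,k}N_le_{l,k}\tilde e_{l,k}.\tag{4}$$

Our aim is to bound $S-\Psi$ and $\mathcal V-\mathcal V_N$ in every finite system.

## 3 Deterministic Equivalents and Ergodic Capacity

### 3.1 Deterministic Equivalents

**Assumption 1.** The entries of all the $X_{l,k}$ are independent real or complex variables with mean zero and variance one. Those of $X_{l,k}$ have fourth absolute moment at most $\kappa_{l,k}$.

**Theorem 1.** *For every $\omega>0$, the system (3) has a unique nonnegative solution. Under Assumption 1, every deterministic $\Theta$ with $\|\Theta\|\le1$ satisfies*

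$$\mathsf E\,\big|\operatorname{tr}\Theta(S-\Psi)\big|\le\frac C\omega\sum_{l,k}\kappa_{l,k}.\tag{5}$$

*Moreover,*

$$\|\mathsf ES-\Psi\|_*\le\frac C\omega\sum_{l,k}\kappa_{l,k}\min\Big(1,\frac{\gamma_{l,k}}\omega\Big).\tag{6}$$

*In particular, if all $\kappa_{l,k}\le\kappa$, then*

$$\Big|\frac1N\mathsf E\operatorname{tr}S-\frac1N\operatorname{tr}\Psi\Big|\le\frac{C\kappa LK}{N\omega}.$$

*Proof.* Appendix A reduces the theorem to two propositions about a single link, and Appendix B proves them. Existence and uniqueness are shown in Appendix C. The facts about determinants are proved in Appendix D, which can be read first. ∎

**Remark 1.** Under the hypotheses of [1, Theorem 1], the non-Gaussian error improves from $O(N^{-1/2})$ to $O(N^{-1})$. We do not improve the $O(N^{-2})$ estimate of [1] for circular Gaussian fading with bounded matrices. We also make no attempt to optimize $C$.

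Since (5) is linear in the fourth moments, it extends to heavier tails.

**Corollary 1.** *Replace the fourth-moment condition by the following: the entries within each link are identically distributed, with $p$-th absolute moment at most $\mu_p$, where $2<p\le4$. Then*

$$\mathsf E|\operatorname{tr}(S-\Psi)|\le\frac{C\mu_p}\omega\sum_{l,k}(N_ln_k)^{1-p/4}.$$

Thus three moments already give the rate of [1]. The proof is in Appendix A.2. We turn to the sum rate.

**Theorem 2.** *Under Assumption 1, for every $\sigma^2>0$,*

$$N\,|\mathcal V(\sigma^2)-\mathcal V_N(\sigma^2)|\le C\sum_{l,k}\kappa_{l,k}\log\Big(1+\frac{\gamma_{l,k}}{\sigma^2}\Big).\tag{7}$$

*Proof.* By (10) below, $N\mathcal V_N'(\omega)=\operatorname{tr}\Psi-N/\omega$. Also $N\mathcal V'(\omega)=\mathsf E\operatorname{tr}S-N/\omega$. Both functions vanish as $\omega\to\infty$; for $\mathcal V_N$, use $\|\Psi\|,\|\tilde\Psi\|\le1/\omega$ in (3). Hence

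$$N\big(\mathcal V_N(\sigma^2)-\mathcal V(\sigma^2)\big)=\int_{\sigma^2}^\infty(\mathsf E\operatorname{tr}S-\operatorname{tr}\Psi)\,d\omega.\tag{8}$$

Now apply (6) and $\min(1,x)\le2x/(1+x)$. ∎

### 3.2 Ergodic Capacity

Let $Q=\operatorname{diag}(Q_1,\dots,Q_K)$, with $Q_k\succeq0$ and $\operatorname{tr}Q_k\le n_k$. Let $\mathcal V(\sigma^2,Q)$ and $\mathcal V_N(\sigma^2,Q)$ be (2) and (4) for the channel $HQ^{1/2}$. Denote their maximizers by $Q^\circ$ and $Q^\star$. The comparison in [1, Proposition 1] assumes that both maximizers have bounded spectral norm. This assumption can be dropped.

**Proposition 1.** *Under Assumption 1, both*

$$N\,|\mathcal V(\sigma^2,Q^\circ)-\mathcal V_N(\sigma^2,Q^\star)|\quad\text{and}\quad N\big(\mathcal V(\sigma^2,Q^\circ)-\mathcal V(\sigma^2,Q^\star)\big)$$

*are at most $C\sum_{l,k}\kappa_{l,k}\log(1+\|R_{l,k}\|\|T_{l,k}\|/\sigma^2)$.*

*Proof.* The channel $HQ^{1/2}$ has the form (1), with right factors $T_{l,k}^{1/2}Q_k^{1/2}$. Its link strengths are $\|R_{l,k}\|\operatorname{tr}(T_{l,k}Q_k)/n_k\le\|R_{l,k}\|\|T_{l,k}\|$. So (7) holds uniformly over the feasible set, and both claims follow. ∎

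## 4 Sharpness of the Bounds

Fix $L$, $K$ and $\kappa\ge1$, and put $d=\max(2,\lfloor\kappa\rfloor)$. Take $N_l=Kd$, $n_k=Ld$ and $\bar H=0$, and divide the antennas of each terminal into groups of $d$. Let $R_{l,k}$ be the projection on the $k$-th group of set $l$. Let $T_{l,k}$ be $L$ times the projection on the $l$-th group of user $k$.

Then $\gamma_{l,k}=1$. Up to permutations, $H$ is a direct sum of $LK$ independent $d\times d$ matrices with entries of variance $1/d$. The system (3) gives $\Psi=\psi I$ with $\omega\psi(1+\psi)=1$, so $\omega\psi\le\sqrt\omega$.

If $\kappa\ge2$, let the entries of $X_{l,k}$ equal $\pm\sqrt d$ with probability $1/(2d)$ each, and $0$ otherwise. Their fourth moment is $d\le\kappa$, and a block has on average $d(1-1/d)^d\ge d/4$ zero rows. If $\kappa<2$, use random signs, so that a block is singular with probability $1/2=d/4$. Since $\omega\operatorname{tr}S$ is at least the corank of $H$, in both cases

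$$\mathsf E\operatorname{tr}S-\operatorname{tr}\Psi\ge\frac{LKd}\omega\Big(\frac14-\sqrt\omega\Big)\ge\frac{\kappa LK}{16\,\omega}\qquad(0<\omega\le1/64).$$

Thus the bound $C\kappa LK/(N\omega)$ is attained, up to the constant, for every $\kappa$, $L$ and $K$. Adding antennas with zero gain gives the same example with $N$ arbitrarily large. By (8), the bound (7) is also attained up to the constant as $\sigma\to0$.

## 5 Conclusion

The worst-case error of the deterministic equivalent of [1] for the Stieltjes transform has order $\kappa LK/(N\omega)$. Correlation, LOS components and unequal array sizes cannot make it larger. The resulting bound for the sum rate is uniform over input covariances, so it also controls the loss from optimizing the deterministic equivalent. Our argument uses positivity of $\omega$, and it leaves open the corresponding estimate for spectral parameters near the positive real axis.

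## Appendix A. Proof of Theorem 1 and Corollary 1

Let $W=W_0+\sum_\nu x_\nu\mathbf a_\nu\mathbf b_\nu^H$ be an $N\times n$ matrix. Here the sum is finite, the $x_\nu$ are independent with mean zero and variance one, and everything else is deterministic. We call

$$P=\mathsf E\det\begin{pmatrix}D&W\\-W^H&\tilde D\end{pmatrix},\qquad D=\sum_{i\in\mathcal R}z_iE_i,\quad\tilde D=\sum_{i\in\mathcal T}z_iE_i,\quad E_i\succeq0,\tag{9}$$

an *averaged determinant*. Its variables lie on the receive side $\mathcal R$ or on the transmit side $\mathcal T$. A point $z\ge0$ is *admissible* if $D,\tilde D\succ0$. At such a point the determinant equals $\det\tilde D\,\det(D+W\tilde D^{-1}W^H)>0$.

Put $F=\log P$, and denote its partial derivatives by subscripts. Let $\mathsf d_i=z_i\,\partial/\partial z_i$. A *direction* is an operator $\partial=\sum_ic_i\mathsf d_i$ with constants $c_i\in[-1,1]$. We write $\partial^p$ for any product of $p$ directions.

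To attach one link, fix an admissible $z$, whose coordinates we call *background variables*. Given $A\ne0$ and $B$, add a receive variable $v$ with matrix $AA^H$ and a transmit variable $u$ with matrix $BB^H$. By Lemma 2, the equations $u=F_v$, $v=F_u$ have a unique solution $(u^*,v^*)$. When $B=0$, it has $v^*=0$.

Let $X$ have independent, centered entries of variance one and fourth moment at most $\kappa$. Let $P_X$ be (9) at $u=v=0$, with $W_0$ replaced by $W_0+AXB^H$ and $X$ held fixed. For a direction $\partial$ in the background variables, set

$$\tau_X=\partial\log P_X,\qquad\bar\tau=\partial\log\mathsf EP_X,\qquad\tau^*=(\partial F)(z,u^*,v^*).$$

**Proposition 2.** *We have $\mathsf E|\tau_X-\tau^*|\le C\kappa$ and $|\bar\tau-\tau^*|\le C$.*

**Proposition 3.** *Suppose that $D\succeq\omega I$ and $\tilde D\succeq I$ at $u=v=0$, and put $\gamma=\|A\|^2\|B\|_F^2$. Then $|\mathsf E\tau_X-\bar\tau|\le C\kappa\gamma/\omega$ and $|\bar\tau-\tau^*|\le C\gamma/\omega$.*

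### A.1 Proof of Theorem 1

Pad the factors in (1) with zeros to write $H=\bar H+\sum_{r=1}^mA_rX_rB_r^H$. The index $r$ runs over the links with $R_{l,k},T_{l,k}\ne0$, and the factor $n_k^{-1/2}$ is included in $B_r$. Then $\|A_r\|^2\|B_r\|_F^2=\gamma_r$. The unknowns of the omitted links are determined by the others and do not affect $\Psi$.

By linearity we may assume $0\preceq\Theta\preceq I$. For $0\le r\le m$, let $F^{(r)}$ be the logarithm of (9) with

$$W=\bar H+\sum_{i>r}A_iX_iB_i^H,$$

$$D=z_1\Theta+z_2(I-\Theta)+\sum_{i\le r}v_iA_iA_i^H,\qquad\tilde D=z_3I+\sum_{i\le r}u_iB_iB_i^H.$$

We work at $z=(\omega,\omega,1)$ with $\partial=\mathsf d_1$. By Lemma 2, the function $\mathcal L_r=F^{(r)}-\sum_{i\le r}u_iv_i$ has a unique critical point in $(u_i,v_i)_{i\le r}$. Let $U_r(z)$ be the critical value. The substitution $u_{l,k}=N_le_{l,k}$, $v_{l,k}=\omega\tilde e_{l,k}$ turns the critical equations of $\mathcal L_m$ into (3). This proves existence and uniqueness, and it gives

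$$U_m=N\mathcal V_N(\omega)+N\log\omega,\qquad\partial U_m=\omega\operatorname{tr}\Theta\Psi.\tag{10}$$

We first compare $\partial U_0$ with $\omega\operatorname{tr}\Theta S$. Let $Z_r$ be the conditional expectation, given $X_1,\dots,X_r$, of the determinant that defines $F^{(0)}$. Then $\partial\log Z_0=\partial U_0$ and $\partial\log Z_m=\omega\operatorname{tr}\Theta S$. Given $X_1,\dots,X_{r-1}$, the increment $\partial\log Z_r-\partial\log Z_{r-1}$ has the form $\tau_X-\bar\tau$. By the two propositions, its $L^1$ norm is at most $C\kappa_r$, and its mean has modulus at most $C\kappa_r\min(1,\gamma_r/\omega)$.

We next compare $\partial U_{r-1}$ with $\partial U_r$. Consider the critical equations of $(1-s)\mathcal L_{r-1}+s\mathcal L_r$, with the factor $s$ cancelled from the last pair. Lemma 2 gives a smooth solution $\mathbf w_s(z)$ for $0\le s\le1$. By stationarity,

$$U_r-U_{r-1}=\int_0^1(\mathcal L_r-\mathcal L_{r-1})(z,\mathbf w_s(z))\,ds.$$

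The integrand is $F^{(r)}-u_rv_r-F^{(r-1)}$, which is stationary in $(u_r,v_r)$. By Lemma 2, every coordinate of $\partial\log\mathbf w_s$ lies in $[-1,1]$. So the total derivative of the integrand equals $\tau^*-\bar\tau$ for some direction in the background variables $(z,(u_i,v_i)_{i<r})$. Hence

$$|\partial U_r-\partial U_{r-1}|\le C\min(1,\gamma_r/\omega).$$

Summing over $r$ proves (5). It also proves (6), by duality of the spectral and nuclear norms. ∎

### A.2 Proof of Corollary 1

For a given link, put $d=\sqrt{N_ln_k}$ and $h=\mu_pd^{1-p/2}$, so that $hd\ge1$. We show that this link contributes $O(hd)$ to $\omega\mathsf E|\operatorname{tr}(S-\Psi)|$. By interlacing, a rank-one change of $H$ changes $\omega\operatorname{tr}S$ by at most $2$.

If $h>1/4$, replace the entries by random signs. This change has rank at most $d\le4hd$.

Otherwise, replace by zero the entries of modulus above $\sqrt d$, and then center the entries. The expected rank of this change is at most $hd+1$. The new entries have variance $s\in[1-2h,1]$, and their standardized fourth moment is $O(hd)$. Theorem 1 applies to the new channel.

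It remains to restore the variances in $\Psi$. With variances $s_r$, the function $U_m$ is the critical value of $F^{(m)}-\sum_ru_rv_r/s_r$. Its derivative in $\log s_r$ is $u_rv_r/s_r=v_rF_{v_r}=u_rF_{u_r}$, which is at most $d$ by Lemma 3(a). By Lemma 2, applying $\omega\,\partial/\partial\omega$ to this quantity gives at most $2d$ in modulus. So $\omega\operatorname{tr}\Psi$ changes by at most $2d|\log s|=O(hd)$. ∎

## Appendix B. Proof of Propositions 2 and 3

### B.1 Proof of Proposition 2

Delete any zero columns of $B$, and call the others $\mathbf b_j$, $j\in J$. Let $\partial^\circ$ be the background direction with coefficient $1$ on the transmit side and $-1$ on the receive side. Put $\zeta=uF_u$ and $\chi=vF_v-\zeta$. For every background direction $\partial$, Lemma 3(b) gives

$$\chi=N-n+\partial^\circ F,\qquad|\mathsf d_v\partial F|\le\mathsf d_v\chi,\qquad|\mathsf d_u\partial F|\le-\mathsf d_u\chi.\tag{11}$$

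By Lemma 3(d), $F_v/u$ decreases strictly from $\infty$ to $0$ as $u$ increases. Thus the equation $F_v=u$ defines a curve $u=u(v)$, which is nonincreasing because $F_{vv}\le0$. Along this curve, (11) gives $|d(\partial F)|\le d\chi$. The curve contains $(u^*,v^*)$, where $\chi=0$. Therefore

$$|\partial F-\tau^*|\le|\chi|\qquad\text{whenever }F_v=u.\tag{12}$$

A *state* consists of $P$, $J$ and a point $u,v>0$ with $F_v=u$. Give each $\mathbf b_j\mathbf b_j^H$ its own variable $u_j$, of value $u$, and put $q_j=F_{u_j}$. One *step* consists of the following operations.

1. Choose $j\in J$ uniformly, and reveal the $j$-th column $\mathbf x$ of $X$.
2. Add $A\mathbf x\mathbf b_j^H$ to $W_0$, set $u_j=0$, and remove $j$ from $J$. Call the new averaged determinant $P^+=e^{F^+}$.
3. Put $v^+=v-q_j$, and define $u^+$ by $F_v^+(u^+,v^+)=u^+$.

We write $\Delta$ for the change of a quantity in one step.

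**Lemma 1.** *There are absolute constants $C_0,C$ with the following property. For each $\alpha\ge C_0\kappa$ there is a function $\Lambda$ of the state, with $|\Lambda|\le C$ whenever $\chi\ge\alpha/2$, such that*

$$|\Delta\partial F|\le C,\qquad|\mathsf E\,\Delta\partial F|+\mathsf E(\Delta\partial F)^2\le C\kappa\,\mathsf E\,\Delta\Lambda\tag{13}$$

*for every background direction $\partial$ and every state with $J\ne\emptyset$ and $\alpha\le\chi\le3\alpha$. The same holds with $\kappa=1$ if each step uses $\bar P=\mathsf E_{\mathbf x}P^+$ in place of $P^+$.*

The lemma is proved in B.2. We take $C_0\ge2C$, and we fix $\alpha$ below.

We may assume $\operatorname{rank}A>2\alpha$. Indeed, we can append more than $2\alpha$ receive coordinates with their own background variable, append zero rows to $W$ and rows of random signs to $X$, and replace $A$ by $A\oplus\varepsilon I$. As $\varepsilon\to0$, the quantities $\tau_X$, $\bar\tau$, $\tau^*$ converge boundedly to the original ones.

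As $v\to\infty$ along the curve, $u\le N/v\to0$, and hence $\zeta\to0$. Also $vF_v(u,v)\ge vF_v(0,v)\to\operatorname{rank}A$. So there is a state with $\chi=2\alpha$. Start there, and stop when $J=\emptyset$ or $\chi\notin[\alpha,3\alpha]$. By (11) and (13), the final state has $\alpha/2\le\chi\le4\alpha$.

Sum (13) up to the stopping time. Since $\Lambda$ is bounded, the total absolute drift of $\partial F$ has expectation $O(\kappa)$, and its martingale part has variance $O(\kappa)$. Thus

$$\mathsf E\,|(\partial F)_{\rm end}-(\partial F)_{\rm start}|\le C_1\kappa,$$

with $C_1$ independent of $\alpha$. Choose $\alpha=\max(C_0,2C_1)\kappa$. Markov's inequality, applied with $\partial=\partial^\circ$, shows that the process ends with $J\ne\emptyset$ with probability at most $1/2$.

Let $\mathcal E_k$ be the supremum of $\mathsf E|\tau_X-\tau^*|$ over all instances with at most $k$ columns, so that $\mathcal E_0=0$. At the stopping time, the unrevealed columns define a new instance. It has the same $\tau_X$ and fewer columns, and these columns are independent of the past. Applying (12) at the start and at the end gives

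$$\mathcal E_k\le2\alpha+C_1\kappa+4\alpha+\tfrac12\mathcal E_{k-1}.$$

Hence $\mathcal E_k\le C\kappa$. Steps that use $\bar P$ leave $\bar\tau$ unchanged, so the same argument gives $|\bar\tau-\tau^*|\le C$. ∎

### B.2 Proof of Lemma 1

Write $F^+=\bar F+g$, where $\bar F=\log\bar P$. The last assertion of the lemma is the case $g=0$ of the proof.

At the current state, put $w=uv=vF_v$ and

$$a=-\frac{v^2F_{vv}}w,\qquad c=F_{uv},\qquad\epsilon_1=\frac{\partial^\circ F_v}u,\qquad\epsilon_2=-\frac{\partial^\circ F_u}v,\qquad\pi_j=\frac{q_j}v.$$

These numbers are nonnegative. We also use

$$\theta=1-c,\quad b=\theta-\epsilon_2,\quad y=1-\epsilon_1,\quad\eta=\min(\epsilon_1+\epsilon_2,\,y),\quad\lambda=w\sum_j\pi_j^2,\quad\rho=\sqrt{\alpha/w}.$$

Lemmas 3(a), 3(b) and 4(a) give

$$y=a+c,\qquad-\frac{u^2F_{uu}}w=b-\frac\chi w\ge\lambda,\qquad\pi_j\le\frac1w,\qquad\sum_j\pi_j=\frac\zeta w=1-\frac\chi w.\tag{14}$$

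In particular $a$, $\epsilon_2$ and $\rho^2$ are all at most $\theta\le1$. If $w\ge6\alpha$, then $w/\zeta=1+O(\rho^2)$ and $w/\zeta\le2$. If $w<6\alpha$, then $\rho$ is bounded below, so any $O(1)$ bound is also an $O(\rho)$ bound.

For a family $Y=(Y_j)_{j\in J}$ of functions of the revealed column, define

$$\mathbb MY=\frac w{\kappa\zeta}\sum_j\mathsf E_{\mathbf x}Y_j,\qquad[Y]=\mathbb M|\mathsf E_{\mathbf x}Y|+(\mathbb MY^2)^{1/2}.$$

Then $[\cdot]$ is a norm and $\mathbb M\pi=1/\kappa$. Call a family *tame* if it equals $Z^0+Z^1$, where $Z^0$ does not depend on $\mathbf x$, both terms are $O(1)$, and $\mathbb M(Z^1)^2=O(1)$. Bounded Lipschitz functions of tame families are tame. By Cauchy–Schwarz, $[YZ]\le C[Y]$ whenever $Z$ is tame.

**Step 1: the averaged update.** Let $(u_0,v_0)$ denote the current point. A prime stands for $v_0\,\partial/\partial v$, and $\nabla$ stands for a prime, for $u_0\,\partial/\partial u$, or for a background direction. Regard $\pi=q_j/v_0$ and $\delta=v_0(F_v-u)$ as functions of all the variables. At the current point, $\delta=0$ and

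$$\begin{gathered}\delta'=-aw,\qquad u_0\delta_u=-\theta w,\qquad|\partial\delta|\le\partial^\circ\delta=\epsilon_1w,\\ \sum_j\pi_j'=c,\qquad\sum_ju_0(\pi_j)_u=\frac\chi w-b,\qquad\sum_j|\partial\pi_j|\le-\sum_j\partial^\circ\pi_j=\epsilon_2.\end{gathered}\tag{15}$$

Also $\pi_j'\ge0$. Taking the expectation in Lemma 4 gives

$$\bar P/P=1+\pi\delta+\pi'.\tag{16}$$

Between $v$ and $v^+=v(1-\pi)$, Lemma 3(c) shows that derivatives of $\pi$ are $O(\pi)$ and derivatives of $\delta$ are $O(w)$. Recall that $\pi w\le1$. At $(u,v^+)$, the right side of (16) and its $\nabla$-derivative are, up to $O(\pi^2)$,

$$1+\pi'-\pi^2\delta'\qquad\text{and}\qquad\pi\nabla\delta+\nabla\pi'-\pi\delta'\nabla\pi-\pi\pi'\nabla\delta-\pi^2\nabla\delta'.$$

Suppose $\nabla$ is a prime or a background direction. Then $\nabla F$ changes by $-\pi\nabla\delta+\frac12\pi^2\nabla\delta'+O(\pi^2)$ when $v$ moves to $v^+$. The leading terms cancel, and we obtain

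$$\nabla\bar F(u,v^+)-\nabla F(u,v)=\nabla\pi'-\tfrac12\pi^2\nabla\delta'-\pi\delta'\nabla\pi-2\pi\pi'\nabla\delta+\pi^3\delta'\nabla\delta+O(\pi^2).\tag{17}$$

For any $\nabla_1,\nabla_2$, the same expansion to one order less gives

$$\nabla_1\nabla_2\bar F(u,v^+)-\nabla_1\nabla_2F(u,v)=\nabla_1\pi\nabla_2\delta+\nabla_2\pi\nabla_1\delta-\pi^2\nabla_1\delta\nabla_2\delta+O(\pi).\tag{18}$$

Each term in (17) is $O(\pi)$, so its square has $\mathbb M$-value $O(\rho^2)$. We now sum the moduli of the five main terms over $j$.

For $\nabla=\partial$, use Lemma 3(e) on the first two terms and (15) on the others. Up to constants, the five sums are at most

$$\sqrt{\min(c,\epsilon_2)},\quad\sqrt{\min(a,\epsilon_1)},\quad a\epsilon_2,\quad c\epsilon_1,\quad a\epsilon_1.$$

When $\nabla$ is a prime, Lemma 3(d) gives $\pi_j''\le0$ and $|\delta''|\le2aw$. The first sum is then $|\mathsf d_u\mathsf d_vF_v|/u$, which is $O(\sqrt a)$ by Lemma 3(e). The other sums are $O(a)$.

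So the family (17) has norm $O(\sqrt\eta+\rho)$ for $\nabla=\partial$, and $O(\sqrt a+\rho)$ for the prime.

**Step 2: the random part.** Put $\Xi=P^+/\bar P-1$. Between $v$ and $v^+$ we have $\bar P/P=1+O(\pi)$, so Lemma 5 applies there with $h=C\pi_j$. At $(u,v^+)$ it gives $\mathbb M\Xi^2\le C$ and

$$[\nabla g]\le C\big(\mathbb M(\nabla g)^2\big)^{1/2}\le C\big(\mathbb M(\nabla\Xi)^2\big)^{1/2}+C\rho\le C.$$

The bound on second derivatives of $\Xi$ lets us evaluate $\nabla\Xi$ at $(u,v)$ instead, at an additional cost $O(1/w)$. At that point, in the notation of Lemma 4, inequality (28) and formula (16) give

$$\mathsf E_{\mathbf x}(\nabla\Xi)^2\le C\kappa\Big(\|\nabla\mathbf f_j\|^2+\|\nabla M_j\|_F^2+\frac{(|\nabla\delta|+1)^2}{w^2}\big(\|\mathbf f_j\|^2+\|M_j\|_F^2\big)\Big).$$

Lemma 4 bounds the sums over $j$ as follows.

- We have $\sum_jq_j^2\|G\|_F^2\le\lambda a$, and hence $\sum_j(\|\mathbf f_j\|^2+\|M_j\|_F^2)\le3y$.
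- We have $\sum_j\|\nabla\Omega_j\|_F^2\le C\sum_j\pi_j^2\le C/w$.
- The sum $\sum_j\|\nabla\mathbf f_j\|^2$ is at most $a$ for the prime, and at most $\min(\epsilon_1,\sqrt a)$ for $\partial$.
- The sum $\sum_j\|\nabla(q_jG)\|_F^2$ is at most $4a$. For $\partial$ it is also at most $2(\epsilon_1+\epsilon_2)$. This follows from $\sum_j|\partial q_j|^2\le\epsilon_2v/u$, $\|G\|_F^2\le u/v$, $\sum_jq_j^2\le v/u$ and $\|\partial G\|_F^2\le\epsilon_1u/v$.

Put $\mu=v\,(F_v^+(u,v^+)-u)$, which is the increment of $F'$. Steps 1 and 2 together give

$$\big[\partial F^+(u,v^+)-\partial F(u,v)\big]\le C(\eta^{1/4}+\rho),\qquad[\mu]\le C(\sqrt a+\rho)\le C\sqrt\theta.\tag{19}$$

**Step 3: returning to the curve.** For $1\le p\le3$ and directions in all the variables, the difference $\partial^pF^+(u,v^+)-\partial^pF(u,v)$ is tame. Its random part $\partial^pg$ is controlled by Lemma 5. The rest is $O(1)$, by (16) and $\pi w\le1$. In particular $\mu=O(1)$.

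Let $\phi(s)=F_v^+(ue^s,v^+)/(ue^s)$. Then $\phi(0)=1+\mu/w$, and $-w\dot\phi(0)$ equals $w\theta$ plus a tame family. Lemma 3(d) gives $|\ddot\phi|\le|\dot\phi|$. Since $w\theta\ge\alpha\ge C_0$, for large $C_0$ the root $t=\log(u^+/u)$ of $\phi(t)=1$ satisfies $|t|\le C|\mu|/(w\theta)$ and

$$t=\frac\mu{-w\dot\phi(0)}\big(1+O(|t|)\big).$$

Thus $t$ is $\mu/(w\theta)$ times a tame family, and

$$[t]\le\frac{C[\mu]}{w\theta}\le\frac C{w\sqrt\theta}\le\frac{C\rho}\alpha.\tag{20}$$

By Lemma 3(d), for each background variable $i$, the derivative $\mathsf d_u\mathsf d_iF^+$ changes by a factor $e^{O(|t|)}$ when $u$ moves to $u^+$. Before the step, the moduli of these derivatives sum to $\epsilon_2w$. So the move changes $\partial F^+$ by $t(\epsilon_2w+1)$ times a tame family. This change is $O(1)$, because $\epsilon_2\le\theta$. Its norm is at most

$$C[\mu]\,\frac{\epsilon_2+1/w}\theta\le C\min\big(\sqrt a+\rho,\ \sqrt{\epsilon_2+1/w}\,\big).$$

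Together with (19), this proves

$$|\Delta\partial F|\le C,\qquad[\Delta\partial F]\le C(\eta^{1/4}+\rho).\tag{21}$$

**Step 4: the motion of $w$, $\epsilon_1$ and $\epsilon_2$.** Put $\mathbb D=\kappa\mathbb M$. We have $\Delta\log w=\log(1-\pi)+t=O(1/\alpha)$. By (20), for large $C_0$,

$$-C\le\mathbb D\Delta\log w\le-\tfrac12,\qquad\mathbb D(\Delta\log w)^2\le C\rho^2.$$

The increment $\Delta\epsilon_i$ has three parts. The first comes from (18) and, for $i=2$, from the change of the denominator $v$. It is $O(\pi)$. The second is a deterministic $O(1/w)$ multiple of a second derivative of $g$. The third comes from the move of $u$, and it is $t$ times a tame family, by Step 3 and Lemma 3(c).

By Lemma 5 and (20), the last two parts contribute $O(\rho)$ to $\mathbb D\Delta\epsilon_i$, and $\mathbb D(\Delta\epsilon_i)^2\le C\rho^2$. For the first part, sum (18) over $j$ with $\nabla_1=\partial^\circ$, and use (15). The denominator adds $\epsilon_2\zeta/w$ when $i=2$. The result is $\mathbb D\Delta\epsilon_i=d_i+O(\rho)$, where

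$$d_1=a\epsilon_2+c\epsilon_1+\lambda a\epsilon_1,\qquad d_2=c\epsilon_2+(b-\lambda\theta)\epsilon_1.\tag{22}$$

Since $\lambda\le b\le1-\epsilon_2$, both numbers are nonnegative, and

$$\begin{aligned}d_1+d_2&=y\epsilon_2+\epsilon_1(1-\epsilon_2-\lambda\epsilon_1)\ge y(\epsilon_1+\epsilon_2-\epsilon_1\epsilon_2)\ge\tfrac12y(\epsilon_1+\epsilon_2),\\ d_1+yd_2&\ge\epsilon_1\big(a\epsilon_2+c+\lambda a+a(b-\lambda)\big)=\epsilon_1(a+c-ac)\ge\tfrac12\epsilon_1y.\end{aligned}\tag{23}$$

**Step 5: construction of $\Lambda$.** Consider

$$\Lambda_0=(\epsilon_1+\epsilon_2+\rho)^{1/4}-(2-\epsilon_2)(y+\rho)^{1/4}$$

as a function of $(\epsilon_1,\epsilon_2,\log w)$. By (21), the new state has $\chi\ge\alpha/2$. So $(\epsilon_1,\epsilon_2)\in[0,1]^2$ both before and after the step. On the segment between the two states, $\Lambda_0$ has first derivatives $O(\rho^{-3/4})$ and second derivatives $O(\rho^{-7/4})$. Its first derivative in $\log w$ is $O(\rho^{1/4})$. Taylor's formula and Step 4 therefore give

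$$\mathbb D\Delta\Lambda_0\ge\frac{d_1+d_2}{4(\epsilon_1+\epsilon_2+\rho)^{3/4}}+\frac{d_1+yd_2}{4(y+\rho)^{3/4}}-C\rho^{1/4}.$$

Now use (23), the inequality $x(x+\rho)^{-3/4}\ge x^{1/4}-\rho^{1/4}$, and $y+\epsilon_1=1$. We get

$$\mathbb D\Delta\Lambda_0\ge\tfrac18\eta^{1/4}-C\rho^{1/4}.$$

Since $\rho^{1/4}$ is convex in $\log w$, Step 4 also gives $\mathbb D\Delta(\rho^{1/4})\ge\rho^{1/4}/16$. For a large absolute constant $C_2$, the function $\Lambda=\Lambda_0+C_2\rho^{1/4}$ thus satisfies

$$\mathbb D\Delta\Lambda\ge\tfrac18(\eta^{1/4}+\rho^{1/4}).$$

It is bounded when $\chi\ge\alpha/2$, because $w\ge\chi$. Finally, $\mathbb D$ is a positive multiple of the expectation over $j$ and $\mathbf x$. Comparing with (21) proves (13). ∎

### B.3 Proof of Proposition 3

For the first bound, keep $u=v=0$ and reveal the columns in a fixed order, including the unrevealed ones in $W$. Then $\tau_X-\bar\tau=\sum_j\partial g_j$, with $g_j$ as in Lemma 5. Here $q_j\le\|\mathbf b_j\|^2$ and $\bar P\ge P$. By Lemma 4(b), we may take $h=\|A\|^2\|\mathbf b_j\|^2/\omega$ in Lemma 5. Summing over $j$ gives the bound.

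For the second bound, let $P^t=e^{F^t}$ be the averaged determinant of $W+\sqrt t\,AXB^H$. Split $v$ into variables $v_i$, one for each column of $A$. By (26), averaging entry $(i,j)$ applies the operator $1+t\partial_{v_i}\partial_{u_j}$. Since $P$ is affine in each of these variables, $P^t=\exp(t\partial_v\partial_u)P$. Hence $\partial F^t/\partial t=F_u^tF_v^t+F_{uv}^t$.

For $0\le t<1$, let $U(t,z)$ be the critical value of $F^t-uv/(1-t)$, which exists by Lemma 2. At the critical point, $\partial U/\partial t=F_{uv}^t$. We have $\partial U(0,z)=\tau^*$. As $t\to1$, the critical point tends to $0$, so $\partial U(t,z)\to\bar\tau$. By Lemma 2, it now suffices to prove $|\tilde\partial F_{uv}^t|\le C\gamma/\omega$ for every direction $\tilde\partial=\sum c_i\mathsf d_i$ in $(z,u,v)$.

Multiply each variable by $e^{c_is_1}$, and then add $s_2$ to $v$. For complex $|s_1|<1/5$ and $|s_2|<\omega/(2\|A\|^2)$, the matrices $\operatorname{Re}D$ and $\operatorname{Re}\tilde D$ remain positive definite. By Lemma 3(c), $F_u^t$ has positive real part on this bidisc. After rescaling to the unit bidisc, its Taylor coefficients are therefore at most twice its value at the center. That value is at most $\|B\|_F^2$. The coefficient of $s_1s_2$ gives the required bound. ∎

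## Appendix C. Existence and Uniqueness

**Lemma 2.** *Consider averaged determinants in variables $(z,\mathbf w)$, where $(z,\mathbf 0)$ is admissible. Let each coordinate of $\boldsymbol\varphi(z,\mathbf w)$ be a nonzero, nonnegative linear combination of first partial derivatives of their logarithms. Then $\mathbf w=\boldsymbol\varphi(z,\mathbf w)$ has a unique nonnegative solution. This solution is positive, and it is smooth in $z$ and in any further smooth parameter. Moreover, $|\partial\log w_i|\le1$ for every direction $\partial$ in $z$.*

*Proof.* By Lemma 3(a), $\boldsymbol\varphi$ is positive and bounded for $\mathbf w\ge0$. Brouwer's theorem gives a positive solution.

By Lemma 3(b), $\sum_j|\mathsf d_j\log\varphi_i|\le1$, where the sum runs over all variables. The part of this sum over $\mathbf w$ is strictly below $1$. Indeed, the background matrix on the side of a variable $i$ dominates $sE_i$ for some $s>0$. By Lemmas 3(b) and 4(a), the background variables then contribute at least $s|F_{ii}|>0$ to $\sum_j|\mathsf d_jF_i|=F_i$.

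So in logarithmic coordinates the map strictly decreases distances in the maximum norm. This gives uniqueness, and the implicit function theorem gives smoothness. Finally, differentiate the equation at a coordinate where $x=|\partial\log w_i|$ is largest. We get $x\le\beta x+1-\beta$ for some $\beta<1$, so $x\le1$. ∎

## Appendix D. Mathematical Tools

Throughout, $P=e^F$ is an averaged determinant, evaluated at an admissible point unless stated otherwise. We may always add auxiliary variables of value zero. We use the following consequence of Taylor's formula:

$$f\ge0\text{ and }|\ddot f|\le K\text{ on }[-1,1],\quad f(0)\le K\quad\Longrightarrow\quad|\dot f(0)|\le2\sqrt{Kf(0)}.\tag{24}$$

**Lemma 3.** *Let $E_i\ne0$.*

*(a) For a receive variable, $0<F_i\le\operatorname{tr}(E_iD^{-1})$. The same holds with $\tilde D$ for a transmit variable. The degree of $P$ in $z_i$ is $\operatorname{rank}E_i$, and $z_iF_i\le\operatorname{rank}E_i$.*

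*(b) We have $F_{ij}\le0$ if $i,j$ are on the same side, and $F_{ij}\ge0$ otherwise. Moreover,*

$$\sum_{j\in\mathcal R}\mathsf d_jF-\sum_{j\in\mathcal T}\mathsf d_jF=N-n,\qquad\sum_j|\mathsf d_jF_i|=F_i.\tag{25}$$

*(c) At complex points with $\operatorname{Re}D,\operatorname{Re}\tilde D\succ0$, we have $P\ne0$ and $\operatorname{Re}F_i>0$. At admissible points, for $p\ge1$, we have $|\partial^p\log F_i|\le C_p$ and $|\partial^pF_i|\le C_pF_i$.*

*(d) If the point remains admissible at $z_j=0$, then, as a function of $z_j$,*

$$F_i=F_i|_{z_j=0}\pm\sum_\nu\frac{\lambda_\nu z_j}{z_j+t_\nu},\qquad\lambda_\nu,t_\nu>0,$$

*with the sign given by (b).*

*(e) If the direction $\partial_1$ involves only variables in a set $\mathcal I$, then for every direction $\partial$,*

$$|\partial\partial_1F_i|^2\le CF_i\sum_{j\in\mathcal I}|\mathsf d_jF_i|.$$

*Proof.* For a receive variable, $F_i$ is a weighted average of $\operatorname{tr}E_i(D+W\tilde D^{-1}W^H)^{-1}$. This formula, its transmit analogue and the product formula after (9) give (a).

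For the other parts, put

$$Z(Y)=\mathsf E\det\left(Y+\begin{pmatrix}0&W\\W^H&0\end{pmatrix}\right),$$

so that $P=(-1)^nZ(\operatorname{diag}(D,-\tilde D))$. Let $\mathbf a$ and $\mathbf b$ be supported on the receive and transmit coordinates, respectively. The determinant formula for a rank-two perturbation gives

$$Z(Y+s\mathbf{aa}^H-t\mathbf{bb}^H+x\mathbf{ab}^H+\bar x\mathbf{ba}^H)=Z+sZ_s+tZ_t+xZ_x+\bar xZ_{\bar x}+(st+|x|^2)Z_{st}.\tag{26}$$

Write $\partial_E$ for the derivative along a matrix $E$. By (26), averaging one $x_\nu$ applies the operator $1-\partial_{\mathbf{aa}^H}\partial_{\mathbf{bb}^H}$.

We claim that $Z$ has no zero in $\mathcal U=\{\operatorname{Im}Y\succ0\}$. This is clear before averaging. Suppose it holds for a polynomial $Z$, and let $E\succeq0$. For $Y\in\mathcal U$, the roots of $s\mapsto Z(Y+sE)$ lie in the open lower half-plane. By the maximum principle, either $\partial_EZ\equiv0$ or $\operatorname{Im}(\partial_EZ/Z)<0$ throughout $\mathcal U$. Applying this twice, for $E,E'\succeq0$, shows that $\partial_{E'}\partial_EZ/Z$ is zero or a product of two numbers in the open lower half-plane. It therefore differs from $1$, and the claim follows by induction.

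Now let $Y$ be Hermitian with $Z(Y)\ne0$. Expanding $\operatorname{Im}\partial_E\log Z\le0$ at $Y+i\varepsilon E'$ gives

$$\partial_E\partial_{E'}\log Z\le0\qquad(E,E'\succeq0).\tag{27}$$

This proves the signs in (b). The first identity in (25) follows from $P(sD,\tilde D/s)=s^{N-n}P(D,\tilde D)$. Differentiating it in $z_i$ and using the signs gives the second.

The same homogeneity, with $s=i$, shows that $P\ne0$ in (c). The roots of $P$ along $E_i$ then have negative real part, so $\operatorname{Re}F_i\ge0$. The inequality is strict by (a) and the minimum principle. Thus $\log F_i$ is analytic in the logarithms of the nonzero variables, on a polydisc of radius $\pi/2$, and it has bounded imaginary part there. Cauchy's estimates complete (c).

In (d), $F_i$ is a real rational function of $z_j$. It is bounded on $[0,\infty)$, and its imaginary part has constant sign on the upper half-plane. Its poles are therefore negative and simple, with residues of one sign.

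For (e), group the terms of $\partial_1F_i$ by sign. This writes it as $f_+-f_-$, where each $f_\pm$ is a directional derivative of $F_i$ and $0\le f_\pm\le\sum_{j\in\mathcal I}|\mathsf d_jF_i|$. Apply (24) along $\partial$, with $K=CF_i$. ∎

For the remaining lemmas, let $v$ have matrix $AA^H$. Let the variables $u_j$, all of value $u$, have matrices $\mathbf b_j\mathbf b_j^H\ne0$, and put $q_j=F_{u_j}$. Let $P^{\mathbf x}$ be obtained from $P$ by adding $A\mathbf x\mathbf b_j^H$ to $W_0$ and setting $u_j=0$.

**Lemma 4.** *We have*

$$P^{\mathbf x}/P=1-uq_j+2\operatorname{Re}\mathbf f_j^H\mathbf x+\mathbf x^HM_j\mathbf x,\qquad M_j=q_jG+\Omega_j,$$

*and $|\partial^p\log(P^{\mathbf x}/P)|\le C_p$ for all $\mathbf x$ and $p\ge1$. The coefficients have the following properties.*

*(a) $G\succeq0$, $\operatorname{tr}G=F_v$, $\|G\|_F^2\le-F_{vv}$ and $\sum_jq_j^2\le-F_{uu}$. Also $\Omega_j\succeq\mathbf f_j\mathbf f_j^H$ and $\operatorname{tr}\Omega_j=\partial q_j/\partial v$.*

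*(b) If $D\succeq s_0AA^H$ with $s_0>0$, then $\|G\|\le1/s_0$ and $\|M_j\|\le q_j/s_0$.*

*(c) Let $\partial$ involve only variables in $\mathcal I$, and put $\Sigma=\sum_{i\in\mathcal I}|\mathsf d_iF_v|$. Then*

$$\|\partial G\|_F^2\le\min(\Sigma\|G\|,\|G\|_F^2),\qquad\|\partial\Omega_j\|_F^2\le C\|M_j\|\operatorname{tr}\Omega_j,$$

$$\sum_j\|\partial\mathbf f_j\|^2\le\min\big(\Sigma/u,\sqrt{F_{uu}F_{vv}}\big).$$

*Proof.* Define the Hermitian matrix $\mathcal G$ by $\partial_E\log Z=\operatorname{tr}E\mathcal G$. Put

$$G=A^H\mathcal G_{11}A,\qquad\tilde G=-B^H\mathcal G_{22}B,\qquad\Gamma=A^H\mathcal G_{12}B,$$

and let $\mathbf f_j$ be the columns of $\Gamma$. For an auxiliary variable $s$ with matrix $A\mathbf{yy}^HA^H$, we have $F_s=\mathbf y^HG\mathbf y$. Define $\Omega_j$ by $F_{su_j}=\mathbf y^H\Omega_j\mathbf y$, so that $\mathbf y^HM_j\mathbf y=P_{su_j}/P$. The stated expansion is then (26).

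Formula (26) also shows that $P_{u_j}$ depends on neither $u_j$ nor $\mathbf x$. Hence $P^{\mathbf x}/P=q_j/q_j^{\mathbf x}$, where $q_j^{\mathbf x}$ is the value of $q_j$ after the update. Lemma 3(c) now bounds the logarithmic derivatives.

(a) The trace formulas are immediate. Split $v$ into rank-one variables along an eigenbasis of $G$. Each satisfies $F_{ss}=-F_s^2$, and the mixed derivatives are nonpositive. Hence $\|G\|_F^2\le-F_{vv}$. In the same way, $\sum_jq_j^2\le\|\tilde G\|_F^2\le-F_{uu}$.

Next, add $xA\mathbf y\mathbf b_j^H$ to $W_0$ and apply $F_{su_j}\ge0$. With $\beta=\mathbf y^HM_j\mathbf y$, formula (26) gives

$$\beta\big(1+2\operatorname{Re}(x\,\mathbf f_j^H\mathbf y)+\beta|x|^2\big)\ge q_j\,\mathbf y^HG\mathbf y.$$

Minimizing over $x$ yields $\Omega_j\succeq\mathbf f_j\mathbf f_j^H$.

(b) The bound on $G$ is Lemma 3(a), which likewise gives $\|\tilde G\|\le1/u$. For a unit vector $\mathbf y$, the function $P_{u_j}$ is affine in $s$ and nonnegative for $s\ge-s_0$. So $s_0P_{su_j}\le P_{u_j}$.

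(c) By (27), each $\mathsf d_i\mathcal G$ is semidefinite. Put $K_1=\sum_{i\in\mathcal I}|\mathsf d_iG|$ and $K_2=\sum_{i\in\mathcal I}|\mathsf d_i\tilde G|$. Then $\operatorname{tr}K_1=\Sigma$. Applying (25) to auxiliary variables gives $K_1\preceq G$ and $K_2\preceq\tilde G$. The bound on $\partial G$ follows from $-K_1\preceq\partial G\preceq K_1$.

Semidefiniteness and Cauchy–Schwarz give $\partial\Gamma=K_1^{1/2}VK_2^{1/2}$ with $\|V\|\le1$. Therefore

$$\|\partial\Gamma\|_F^2\le\min\big(\|K_2\|\operatorname{tr}K_1,\ \|K_1\|_F\|K_2\|_F\big),$$

which proves the bound on the $\mathbf f_j$.

Finally, $|\partial^p(P^{\mathbf x}/P)|\le C_pP^{\mathbf x}/P$. Letting $\mathbf x\to\infty$ along $\mathbf y$ gives $|\mathbf y^H(\partial^pM_j)\mathbf y|\le C_p\,\mathbf y^HM_j\mathbf y$. By Lemma 3(c), the derivatives of $q_j\mathbf y^HG\mathbf y$ obey the same bound. So (24) gives

$$|\mathbf y^H(\partial\Omega_j)\mathbf y|^2\le C\,(\mathbf y^HM_j\mathbf y)(\mathbf y^H\Omega_j\mathbf y).$$

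Sum this over an eigenbasis of $\partial\Omega_j$. ∎

**Lemma 5.** *Let $\mathbf x$ have independent, centered entries of variance one and fourth moment at most $\kappa$. Put $\bar P=\mathsf EP^{\mathbf x}$, $\Xi=P^{\mathbf x}/\bar P-1$ and $g=\log(1+\Xi)$. Suppose $\|M_j\|P/\bar P\le h$. Then, for $1\le p\le3$,*

$$|\partial^pg|\le C,\qquad\mathsf E\Xi^2+\mathsf E(\partial^p\Xi)^2+\mathsf E(\partial^pg)^2+|\mathsf E\partial^pg|\le C\kappa h.$$

*Moreover, $\mathsf E\partial g=-\mathsf E(\Xi\,\partial g)$ and $\mathsf E(\partial g)^2\le4\mathsf E(\partial\Xi)^2+C\kappa^2h^2$.*

*Proof.* The bound $|\partial^p(P^{\mathbf x}/P)|\le CP^{\mathbf x}/P$ passes to $\bar P/P$ by averaging. This gives $|\partial^pg|\le C$, and hence $|\partial^p(1+\Xi)|\le C(1+\Xi)$ for every $\mathbf x$ and $0\le p\le3$.

The quadratic polynomial $1+\Xi$ is positive and has mean one. So its constant term is at most $1$, and its quadratic part has trace at most $1$ and norm at most $h$. Evaluating at $\pm\mathbf x$ with $\|\mathbf x\|=h^{-1/2}$ shows that the linear coefficient of $\partial^p\Xi$ has squared norm $O(h)$. Letting $\mathbf x\to\infty$ along eigenvectors of the quadratic part of $\partial^p\Xi$ shows that this part has squared Frobenius norm $O(h)$. Since $\mathsf E\partial^p\Xi=0$, the elementary inequality

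$$\mathsf E\,|2\operatorname{Re}\mathbf f^H\mathbf x+\mathbf x^HM\mathbf x-\operatorname{tr}M|^2\le C\kappa(\|\mathbf f\|^2+\|M\|_F^2)\tag{28}$$

gives $\mathsf E(\partial^p\Xi)^2\le C\kappa h$.

Differentiate $\partial g=\partial\Xi-\Xi\,\partial g$. This expresses $\partial^pg-\partial^p\Xi$ as a combination of products $\partial^i\Xi\,\partial^{p-i}g$ with $0\le i<p$. Boundedness of the second factors gives $\mathsf E(\partial^pg)^2\le C\kappa h$. Cauchy–Schwarz then gives the bound on $\mathsf E\partial^pg$. The case $p=1$ is the stated identity.

Since $|\partial g|\le2|\partial\Xi|$ when $\Xi\ge-1/2$, it remains to show that $\Pr(\Xi<-1/2)\le C\kappa^2h^2$. The linear and off-diagonal parts of $\Xi$ have fourth moments $O(\kappa^2h^2)$, by Burkholder's inequality applied once and twice, respectively. The diagonal part is a centered sum of independent nonnegative variables whose second moments add up to at most $\kappa h$. It falls below $-1/6$ with probability at most $\exp(-1/(72\kappa h))\le C\kappa^2h^2$. ∎
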